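\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\Sym}{{\mathcal S}}
\newcommand{\fix}{\operatorname{fix}}

\title{Sofic groups: a direct construction for graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, from the definitions, that soficity passes to graph
products. The approximations of the vertex groups are combined by a single
formula, using the units of a finite ring.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 20F65, 20E26.

\noindent Key words: sofic groups, graph products, Magnus map.

\section{Introduction}

This note contains a new proof of the theorem below.

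\begin{theorem}
\label{thm:main}
Let $\Gamma$ be any simple graph, finite or infinite, with a sofic group
attached to each vertex. Then the graph product of these groups is sofic.
\end{theorem}

Theorem~\ref{thm:main} is the main result of Ciobanu, Holt and Rees
\cite[Theorem 1.1]{CHR}, and extends the case of free products, due to Elek and
Szab\'o \cite[Theorem 1]{ES}. (The result on graphs of groups in \cite{CHR} is
independent of it, and is not considered here.) The proof in \cite{CHR} is an
induction on the number of vertices. It carries along a system of equivalence
relations, and needs a case analysis of the rewriting of a product into normal
form. A second proof, by Charlesworth et al.\ \cite{CdSHJKN}, rests on an
asymptotic independence theorem for random permutation matrices, which is
established by computing traffic moments. The proof here needs no induction on
the graph, no normal form theorem and no random matrices, and it quotes no
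earlier result.

We borrow two ideas. The first is to record the steps taken by a point in an
auxiliary finite group; this comes from \cite{ES}, and is also used in
\cite{CHR}. The second is the map of Magnus \cite{Magnus} into the units of a
ring, in the partially commutative form of Droms \cite{Droms} and of Duchamp
and Krob \cite{DK}; see \cite{Wade} for an account. Lemma~\ref{lem:units} is a
version of their leading term argument. What is new is the way these are
combined. We use one auxiliary group for all the vertices at once, and build the
commutation relations of $\Gamma$ into it. Those relations then hold exactly for
our permutations, and approximate multiplicativity can be read off from the
presentation. The construction is related in spirit to the proof by Horbez and
Huang \cite[Proposition 4.2]{HH} that orbit equivalence passes to graph products.

Sofic groups were introduced by Gromov \cite{Gromov} and named by Weiss
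\cite{Weiss}; the survey \cite{Pestov} compares the various definitions.
For a non-empty finite set $A$, we denote by $\Sym(A)$ its symmetric group,
acting on the right, and by $\fix(s)$ the proportion of the points of $A$ that
are fixed by $s\in\Sym(A)$. The proportion of points on which $s$ and $s'$
disagree is $d(s,s')=1-\fix(s's^{-1})$. This is a metric, invariant under both
left and right multiplication.

\begin{definition}
\label{defn:sofic}
Let $F$ be a finite subset of a group $G$, and let $\epsilon>0$. An
$(F,\epsilon)$-approximation of $G$ is a map $\phi:G\to\Sym(A)$, for some
non-empty finite set $A$, such that
\begin{itemize}
\item[(a)] $\phi(1)=1$;
\item[(b)] $d(\phi(g)\phi(h),\phi(gh))\le\epsilon$ for all $g,h\in F$;
\item[(c)] $\fix(\phi(g))\le\epsilon$ for all $g\in F\setminus\{1\}$.
\end{itemize}
We call $G$ sofic if it has such an approximation for every $F$ and $\epsilon$.
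\end{definition}

This is the usual definition. The variant used in \cite{CHR} defines the same
class of groups, by \cite[Lemma 2.1]{ES}. The whole proof of
Theorem~\ref{thm:main} is in Section~\ref{sec:proof}.

\section{Proof of the theorem on graph products}
\label{sec:proof}

Let $\Gamma$ be a simple graph with a group $G_v$ at each vertex $v$. The
\emph{graph product} $G$, introduced by Green \cite{Green}, is obtained from the
free product of the $G_v$ by making $G_u$ commute with $G_v$ for each edge
$\{u,v\}$.

A \emph{letter} is an element of the disjoint union of the $G_v$, and a
\emph{word} is a finite string of letters. Two words represent the same element
of $G$ if and only if they are connected by a chain of the following
\emph{moves} and their inverses:
\begin{itemize}
\item[(i)] delete a letter that is the identity of its vertex group;
\item[(ii)] replace two consecutive letters from the same $G_v$ by their product;
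\item[(iii)] interchange consecutive letters from $G_u$ and $G_v$, where
$\{u,v\}$ is an edge.
\end{itemize}
This only restates the definition, since the words modulo these moves form a
group with the same presentation as $G$.

A \emph{shuffle} of a sequence of vertices is any sequence obtained from it by
zero or more interchanges of consecutive terms that are joined by an edge. We
call a sequence \emph{reduced} if none of its shuffles has two equal consecutive
terms. If $g_1\cdots g_l$, with $g_i\in G_{v_i}$, is a shortest word for some
element of $G$, then no $g_i$ is trivial and $(v_1,\ldots,v_l)$ is reduced, since
otherwise the moves would shorten the word.

We derive the theorem from a statement about finite symmetric groups.

\begin{proposition}
\label{prop:main}
Let $\Delta$ be a finite simple graph with a non-empty finite set $A_v$ at each
vertex $v$, and let $N\ge1$ be an integer. Then there are a non-empty finite set
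$X$ and homomorphisms $\rho_v:\Sym(A_v)\to\Sym(X)$ such that
\begin{itemize}
\item[(1)] $\fix(\rho_v(s))=\fix(s)$ for all $s\in\Sym(A_v)$, and hence $\rho_v$
preserves $d$;
\item[(2)] the images of $\rho_u$ and $\rho_v$ commute for each edge $\{u,v\}$;
\item[(3)] if $(v_1,\ldots,v_l)$ is reduced, $1\le l\le N$ and
$s_i\in\Sym(A_{v_i})$, then
\[
\fix\bigl(\rho_{v_1}(s_1)\cdots\rho_{v_l}(s_l)\bigr)
\le\fix(s_1)+\cdots+\fix(s_l).
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F\subseteq G$ be finite and let $\epsilon>0$. Choose a shortest word $w_g$
for each $g\in G$, and for each pair $g,h\in F$ choose a chain of moves and
inverse moves from $w_gw_h$ to $w_{gh}$. Let $N\ge1$ bound both the lengths of
these chains and the lengths of the words $w_g$ with $g\in F$.

Only finitely many letters occur in the chains, and they include the letters of
each $w_g$ with $g\in F$. Let $F_v$ be the set of those that lie in $G_v$, and
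let $\Delta$ be the finite full subgraph of $\Gamma$ on the vertices with
$F_v\ne\emptyset$. For each vertex $v$ of $\Delta$, take an
$(F_v,\epsilon/N)$-approximation $\psi_v:G_v\to\Sym(A_v)$, and let $X$ and
$\rho_v$ be given by Proposition~\ref{prop:main}. For a letter $y\in G_v$, put
$\Phi(y)=\rho_v(\psi_v(y))$ if $v$ is in $\Delta$, and $\Phi(y)=1$ otherwise.
Extend $\Phi$ multiplicatively to words, and define $\phi(g)=\Phi(w_g)$.

We check the conditions of Definition~\ref{defn:sofic} for $\phi$. Condition (a)
holds because $w_1$ is empty. Along any of our chains, a move of type (i) or
(iii) leaves the value of $\Phi$ unchanged, by $\psi_v(1)=1$ and (2). A move of
type (ii) changes it by a distance of at most $\epsilon/N$, by (b) for $\psi_v$,
(1) and the invariance of $d$. Each chain has at most $N$ steps, so (b) holds.
Finally, let $g\in F\setminus\{1\}$, with $w_g=g_1\cdots g_l$. Then
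$1\le l\le N$, and $g_i\in F_{v_i}\setminus\{1\}$ for a reduced sequence
$(v_1,\ldots,v_l)$. So (3) gives $\fix(\phi(g))\le l\epsilon/N\le\epsilon$,
which is (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Choose a prime $p$ large enough that every $A_v$ can be identified with a subset
of the field $\Fp$. Let $P$ be the ring of polynomials over $\Fp$ in
non-commuting variables $t_v$, one for each vertex of $\Delta$. Let $R=P/I$,
where $I$ is the two-sided ideal generated by the squares $t_v^2$, the elements
$t_ut_v-t_vt_u$ for edges $\{u,v\}$, and all monomials of degree greater than
$N$. Then $R$ is finite, and so is its group of units $U$.

For $c\in\Fp$, put $e_v(c)=1+ct_v\in R$. Since $t_v^2=0$ in $R$, we have
\begin{equation}
\label{eq:add}
e_v(c)\,e_v(c')=e_v(c+c'),
\end{equation}
and in particular $e_v(c)\in U$. Also $e_u(c)$ commutes with $e_v(c')$ for each
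edge $\{u,v\}$. We use one further fact, which is proved at the end of the
section.

\begin{lemma}
\label{lem:units}
If $(v_1,\ldots,v_l)$ is reduced, $1\le l\le N$, and $c_1,\ldots,c_l\in\Fp$ are
non-zero, then $e_{v_1}(c_1)\cdots e_{v_l}(c_l)\ne1$.
\end{lemma}

Let $X=\bigl(\prod_v A_v\bigr)\times U$. For $s\in\Sym(A_v)$ and $(a,r)\in X$,
define
\[
(a,r)^{\rho_v(s)}=\bigl(a',\ r\,e_v(a_v^{\,s}-a_v)\bigr),
\]
where $a'$ is $a$ with its coordinate $a_v$ replaced by $a_v^{\,s}$. We call
$a_v^{\,s}-a_v\in\Fp$ the \emph{displacement} of this step. The displacements of
successive steps at the same vertex add, so \eqref{eq:add} gives
$\rho_v(s)\rho_v(s')=\rho_v(ss')$. As $\rho_v(1)$ is the identity map, $\rho_v$
is a homomorphism to $\Sym(X)$.

The point $(a,r)$ is fixed by $\rho_v(s)$ exactly when the displacement is zero,
that is, when $s$ fixes $a_v$. This proves (1). If $\{u,v\}$ is an edge, then
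steps at $u$ and at $v$ depend on and alter different coordinates of $a$, and
they multiply $r$ by commuting units. This proves (2).

For (3), apply $\rho_{v_1}(s_1),\ldots,\rho_{v_l}(s_l)$ in turn to a point
$(a,r)\in X$, and let $c_i$ be the displacement of the $i$-th step. The first
$i-1$ steps together form a permutation of $X$, so by (1) the proportion of
starting points for which $c_i=0$ is $\fix(s_i)$. Hence, outside a set of
starting points of proportion at most $\sum_i\fix(s_i)$, every $c_i$ is non-zero.
In that case the last coordinate of the final point is
$r\,e_{v_1}(c_1)\cdots e_{v_l}(c_l)$, which differs from $r$ by
Lemma~\ref{lem:units}. So the starting point is not fixed, and (3) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:units}]
Let $\lambda:P\to\Fp$ be the linear map that takes the value $1$ on each monomial
$t_{u_1}\cdots t_{u_l}$ for which $(u_1,\ldots,u_l)$ is a shuffle of
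$(v_1,\ldots,v_l)$, and the value $0$ on all other monomials. The ideal $I$ is
spanned by the elements $m\,t_v^2\,m'$, the elements $m(t_ut_v-t_vt_u)m'$ for
edges $\{u,v\}$, and the monomials of degree greater than $N$; here $m$ and $m'$
are monomials. The map $\lambda$ vanishes on the first kind because the sequence
is reduced, on the second because the set of shuffles is closed under such
interchanges, and on the third because $l\le N$. So $\lambda$ is well defined
on $R$.

The only term of degree $l$ in the expansion of
$(1+c_1t_{v_1})\cdots(1+c_lt_{v_l})$ is $c_1\cdots c_l\,t_{v_1}\cdots t_{v_l}$.
Thus $\lambda$ takes the value $c_1\cdots c_l\ne0$ on this product, whereas
$\lambda(1)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CdSHJKN} I. Charlesworth, R. de Santiago, B. Hayes, D. Jekel,
S. Kunnawalkam Elayavalli and B. Nelson, Random permutation matrix models for
graph products, arXiv:2404.07350.

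\bibitem{CHR} L. Ciobanu, D. F. Holt and S. Rees, Sofic groups: graph products
and graphs of groups, Pacific J. Math. 271 (2014), 53--64; arXiv:1212.2739.

\bibitem{Droms} C. Droms, Graph groups, Ph.D. thesis, Syracuse University, 1983.

\bibitem{DK} G. Duchamp and D. Krob, The lower central series of the free
partially commutative group, Semigroup Forum 45 (1992), 385--394.

\bibitem{ES} G. Elek and E. Szab\'o, On sofic groups, J. Group Theory 9 (2006),
161--171.

\bibitem{Green} E. R. Green, Graph products of groups, Ph.D. thesis, University
of Leeds, 1990.

\bibitem{Gromov} M. Gromov, Endomorphisms of symbolic algebraic varieties,
J. Eur. Math. Soc. 1 (1999), 109--197.

\bibitem{HH} C. Horbez and J. Huang, Measure equivalence classification of
transvection-free right-angled Artin groups, arXiv:2010.03613.

\bibitem{Magnus} W. Magnus, Beziehungen zwischen Gruppen und Idealen in einem
speziellen Ring, Math. Ann. 111 (1935), 259--280.

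\bibitem{Pestov} V. G. Pestov, Hyperlinear and sofic groups: a brief guide,
Bull. Symbolic Logic 14 (2008), 449--480.

\bibitem{Wade} R. D. Wade, The lower central series of a right-angled Artin
group, arXiv:1109.1722.

\bibitem{Weiss} B. Weiss, Sofic groups and dynamical systems, Sankhy\=a Ser. A
62 (2000), 350--359.

\end{thebibliography}
\end{document}
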